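\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{mathpazo}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title[Random holomorphic functions with real zeros]{A short proof of the convergence of random holomorphic functions with real zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we give a short proof of the theorem of Najnudel and Nikeghbali which turns the convergence in law of point processes on the real line into the convergence in law of entire functions vanishing at their points. Each function is encoded by two weighted counting functions, and Vitali's theorem shows that it depends continuously on them in $L^1$. This one observation gives both the existence of the limiting products and their convergence. The argument is deterministic except for its last few lines, and it shows that one of the two tightness assumptions of the theorem is only needed in a much weaker form.
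\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Montgomery's conjecture \cite{M73} compares the zeros of the Riemann zeta function with the eigenvalues of large random matrices, and the model of Keating and Snaith \cite{KS00} extends the comparison to the values of the zeta function and of characteristic polynomials. At the scale of the spacing between zeros, this leads one to look for limits of the polynomials themselves. Chhaibi, Najnudel and Nikeghbali \cite{CNN17} found such a limit for the Circular Unitary Ensemble. It is the random entire function
$$\xi_\infty(s)=e^{i\pi s}\lim_{A\to\infty}\prod_{\rho\in X\cap[-A,A]}\left(1-\frac{s}{\rho}\right),$$
where $X$ is the sine-kernel process, and it is now known as the stochastic zeta function.

Other ensembles were then treated by a variety of methods. Sodin \cite{S18} obtained the limit for Wigner matrices by integrating a result of Aizenman and Warzel \cite{AW15} on Stieltjes transforms. The orthogonal and symplectic groups and the Gaussian Unitary Ensemble were studied in \cite{CHNNR19} by truncating the products. Valk\'o and Vir\'ag \cite{VV22} used random operators for the circular $\beta$-ensembles, and Lambert and Paquette \cite{LP20} analyzed the edge of the Gaussian $\beta$-ensembles. In \cite{NN22}, Najnudel and Nikeghbali proved a general theorem whose assumptions involve only the counting functions of the zeros, and they applied it to circular ensembles, Gaussian ensembles and the zeta function. Our purpose is to give a simpler proof of that theorem.

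\vspace{0.3cm}

All Radon measures below are nonnegative. As in \cite{NN22}, the counting function of a Radon measure $M$ on $\R$ is
$$M(x):=M([0,x])\quad\text{for } x\geq 0,\qquad M(x):=-M((x,0))\quad\text{for } x<0.$$
For a locally finite set $Y\subset\R$, we put $M_Y:=\sum_{\rho\in Y}\delta_\rho$. The statement to be proven is the following.

\begin{theorem}[{\cite[Theorem 1.3]{NN22}}]\label{main}
Consider simple, locally finite point processes $(X_n)_{n\in\N}$ and $X$ on $\R$, deterministic Radon measures $(M_{0,n})_{n\in\N}$ and $M_0$ on $\R$, and a nondecreasing function $\varphi:[0,\infty)\to(0,\infty)$ which tends to infinity. Assume the following.
\begin{itemize}
\item[(i)] For each continuous, compactly supported $g:\R\to\R_+$, we have $\int g\,dM_{X_n}\to\int g\,dM_X$ in distribution and $\int g\,dM_{0,n}\to\int g\,dM_0$, as $n\to\infty$.
\item[(ii)] The integral $\int_\R|M_0(x)|\,|x|^{-3}dx$ is finite, and almost surely,
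$$\int_\R\frac{|M_0(x)-M_X(x)|}{x^2}\,dx<\infty,\qquad \lim_{|x|\to\infty}\frac{M_0(x)-M_X(x)}{x}=0.$$
\item[(iii)] Of the two sequences
$$\int_\R\frac{|M_{0,n}(x)|\,\varphi(|x|)}{|x|^3}\,dx,\qquad \int_\R\frac{|M_{0,n}(x)-M_{X_n}(x)|\,\varphi(|x|)}{x^2}\,dx,$$
the first is bounded and the second is tight.
\item[(iv)] The sequence $\sup_{x\neq0}|M_{0,n}(x)-M_{X_n}(x)|\,\varphi(|x|)/|x|$ is tight.
\end{itemize}
Then, almost surely, the limits
\begin{align*}
f_n(s)&:=\lim_{A\to\infty}\exp\left(s\int_{[-A,A]}\frac{dM_{0,n}(\rho)}{\rho}\right)\prod_{\rho\in X_n\cap[-A,A]}\left(1-\frac{s}{\rho}\right),\\
f(s)&:=\lim_{A\to\infty}\exp\left(s\int_{[-A,A]}\frac{dM_{0}(\rho)}{\rho}\right)\prod_{\rho\in X\cap[-A,A]}\left(1-\frac{s}{\rho}\right)
\end{align*}
exist for all $s\in\C$ and define entire functions with simple zeros, whose zero sets are $X_n$ and $X$ respectively. Moreover, $f_n$ converges in law to $f$ in the space $\mathcal{C}(\C,\C)$, endowed with the topology of uniform convergence on compact sets.
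\end{theorem}

\begin{remark}\label{weaker}
Our proof uses {\rm(iv)} only through the following consequence, in which there is no uniformity in $n$:
\begin{itemize}
\item[(iv$'$)] for each $n$, almost surely, $M_{0,n}(x)-M_{X_n}(x)=o(|x|)$ as $|x|\to\infty$.
\end{itemize}
Hence the theorem remains true with {\rm(iv$'$)} in place of {\rm(iv)}. The proof also applies without change to processes with multiple points, provided that factors and zeros are counted with multiplicity.
\end{remark}

The proof in \cite{NN22} develops the truncation scheme of \cite{CHNNR19}. For a fixed cutoff chosen away from the atoms, it establishes the convergence of finite-dimensional marginals by smoothing test functions, and the tightness of suprema on compact sets. It then bounds the remainder in probability, uniformly in $n$, exchanges the two limits, and passes from marginals to functions by an equicontinuity lemma. None of these steps is needed here. We observe that the two integrals in (iii) control the $L^1$ norms of two functions $u$ and $v$ which determine the product, and that the product is a continuous function of $(u,v)\in L^1\times L^1$. The limits $A\to\infty$ and $n\to\infty$ then become two separate instances of convergence in $L^1$, and they never have to be exchanged.

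The ingredients have a long history. Writing the logarithm of a product as an integral of the counting function of its zeros is classical, as is the use of normal families for functions with real zeros: see \cite{L80}, and also Redheffer \cite{R68}, who works with a difference of two counting functions. The first two identities of \eqref{parts} below, and their use to introduce the factors $e^{s/\rho}$, are in \cite[Proposition 3.3]{NN22}. Skorokhod's coupling is used in the same paper for a converse statement. The closest relative of our Proposition \ref{vitali} is a criterion of Assiotis \cite[Section 2]{A22}, which expresses the continuity of Laguerre--P\'olya functions in terms of the reciprocals of their zeros and two further parameters. Similar coordinates appear in the recent work \cite{NN26} on stationary measures, and the Hilbert--Schmidt continuity of regularized determinants plays the corresponding role in \cite{VV22}. What we add is the choice of the coordinates $(u,v)$, in which continuity is immediate and the assumptions of Theorem \ref{main} apply directly. No result from these works is used in the proof.

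Theorem \ref{main} is proven in Section \ref{proof-theorem}. In Section \ref{examples}, two examples show that (iv$'$) is strictly weaker than (iv), and that $\varphi$ cannot be dispensed with.

\section{Proof of Theorem \ref{main}}\label{proof-theorem}

Besides elementary integration theory, we use the following textbook facts.
\begin{itemize}
\item A locally bounded sequence of entire functions which converges pointwise on a line converges uniformly on compact sets (Vitali). If the limit is not identically zero, its order of vanishing at a point equals the number of zeros of the $k$-th function in any sufficiently small fixed disc around that point, for all large $k$ (Hurwitz). See \cite[\S 5.21 and \S 3.45]{T39}.
\item If $M_n\to M$ vaguely, then $(M_n(I))_n$ is bounded for each bounded interval $I$, and it tends to $M(I)$ when the endpoints of $I$ are not atoms of $M$.
\item Radon measures on $\R$ form a Polish space for the vague topology. Convergence in law in this space is equivalent to convergence in law of the integral of each continuous, compactly supported $g\geq0$. A sequence converging in law in a Polish space can be realized on one probability space so as to converge almost surely (Skorokhod). See \cite[Theorems A2.3, 16.16 and 4.30]{K02}.
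\end{itemize}

We write $\|\cdot\|$ for the norm of $L^1=L^1(\R,dx)$. Let us say that an entire function $f$ is \emph{represented} by $(u,v)\in L^1\times L^1$ if
\begin{align}
|f(s)|&\leq\exp\left(|s|\,\|u\|+|s|^2\,\|v\|\right)&&\text{for } s\in\C,\label{bound}\\
f(s)&=\exp\left(s\int_\R u(x)\,dx-s^2\int_\R\frac{x}{x-s}\,v(x)\,dx\right)&&\text{for } s\in i\R.\label{axis}
\end{align}
By the identity theorem, a given pair represents at most one function. Both limits in Theorem \ref{main} will come from the next result.

\begin{proposition}\label{vitali}
If $f_k$ is represented by $(u_k,v_k)$, and if $u_k\to u$ and $v_k\to v$ in $L^1$, then $f_k$ converges uniformly on compact sets to an entire function represented by $(u,v)$.
\end{proposition}

\begin{proof}
The sequence is locally bounded by \eqref{bound}. It converges on $i\R$ by \eqref{axis}, because $|x/(x-s)|\leq1$ for $s\in i\R$. Vitali's theorem applies, and both relations pass to the limit.
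\end{proof}

To a locally finite set $Y\subset\R$ and a Radon measure $m$, we attach the functions
$$u(x):=\frac{m(x)-M_Y(x)}{x^2},\qquad v(x):=\frac{M_Y(x)}{x^3},\qquad w(x):=\frac{m(x)}{x^3}\qquad(x\neq0).$$
Note that $v,w\geq0$ and $v=w-u/x$. In particular,
\begin{equation}\label{compare}
v(x)\leq w(x)+|u(x)|\qquad\text{for } |x|\geq1.
\end{equation}
We call $(Y,m)$ \emph{admissible} if $u,w\in L^1$ and $xu(x)\to0$ as $|x|\to\infty$. In this case $m(\{0\})=0$, since $w\in L^1$. Also $0\notin Y$, since $M_Y(x)/x^2=xw(x)-u(x)$ is integrable on $(0,1)$. Thus $v$ vanishes near zero and is locally bounded, and \eqref{compare} gives $v\in L^1$.

The first application of Proposition \ref{vitali} constructs the functions of the theorem.

\begin{proposition}\label{existence}
Let $(Y,m)$ be admissible. The functions
$$P_A(s):=\exp\left(s\int_{[-A,A]}\frac{dm(\rho)}{\rho}\right)\prod_{\rho\in Y\cap[-A,A]}\left(1-\frac{s}{\rho}\right)$$
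are well-defined, and as $A\to\infty$ they converge uniformly on compact sets to an entire function $F_{Y,m}$ represented by $(u,v)$. Its zeros are the points of $Y$, and they are simple.
\end{proposition}

\begin{proof}
Let $M$ be the restriction of either $m$ or $M_Y$ to $[-A,A]$, and let $s\in i\R$. With the principal branch of the logarithm, we have
\begin{equation}\label{parts}
\begin{gathered}
\int\frac{dM(\rho)}{\rho}=\int_\R\frac{M(x)}{x^2}\,dx,\qquad
\int\frac{dM(\rho)}{\rho^2}=2\int_\R\frac{M(x)}{x^3}\,dx,\\
\int\left(\log\left(1-\frac s\rho\right)+\frac s\rho\right)dM(\rho)=-s^2\int_\R\frac{M(x)}{x^2(x-s)}\,dx.
\end{gathered}
\end{equation}
Each identity has the form $\int h\,dM=-\int h'(x)M(x)\,dx$. It follows from Fubini's theorem on writing $h(\rho)=-\int_\rho^\infty h'$ for $\rho>0$ and $h(\rho)=\int_{-\infty}^\rho h'$ for $\rho<0$. All the integrals converge absolutely, because $M$ is finite and $M(x)/x^3$ is integrable.

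Let $u_A$ and $v_A$ be the functions attached to the restrictions of $Y$ and $m$ to $[-A,A]$. The first identity gives
$$P_A(s)=\exp\left(s\int_\R u_A(x)\,dx\right)\prod_{\rho\in Y\cap[-A,A]}\left(1-\frac s\rho\right)e^{s/\rho}\qquad(s\in\C).$$
Since $1+y\leq e^y$ for real $y$, we have
$$|(1-z)e^z|^2=(1-2\Re z+|z|^2)\,e^{2\Re z}\leq e^{|z|^2}\qquad(z\in\C).$$
The second identity therefore yields \eqref{bound}, and the third yields \eqref{axis}, so $P_A$ is represented by $(u_A,v_A)$.

On $[-A,A]$, we have $u_A=u$ and $v_A=v$. On each of the two remaining half-lines, $0\leq v_A\leq v$, and $x^2u_A(x)$ is a constant of modulus at most $A\sup_{|y|\geq A}|yu(y)|$. Hence
$$\|u_A-u\|+\|v_A-v\|\leq\int_{|x|>A}(|u|+v)\,dx+2\sup_{|y|\geq A}|yu(y)|\underset{A\to\infty}{\longrightarrow}0.$$
Proposition \ref{vitali}, applied along any sequence of values of $A$ tending to infinity, gives the convergence to the function represented by $(u,v)$. This function equals $1$ at zero. In any fixed disc and for large $A$, the zeros of $P_A$ are simple and are the points of $Y$, so Hurwitz's theorem gives the last assertion.
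\end{proof}

The second application is a deterministic form of the convergence in Theorem \ref{main}.

\begin{proposition}\label{continuity}
Let $(Y_n,m_n)$ and $(Y,m)$ be admissible, with attached functions $u_n,v_n,w_n$ and $u,v,w$. Suppose that $M_{Y_n}\to M_Y$ and $m_n\to m$ vaguely, and that for some $L<\infty$ and all $n$,
$$\int_\R\big(|u_n(x)|+w_n(x)\big)\,\varphi(|x|)\,dx\leq L,$$
where $\varphi$ is as in Theorem \ref{main}. Then $F_{Y_n,m_n}\to F_{Y,m}$ uniformly on compact sets.
\end{proposition}

\begin{proof}
By Propositions \ref{vitali} and \ref{existence}, it suffices to show that $u_n\to u$ and $v_n\to v$ in $L^1$. Take $A>1$ so large that $Y$ does not meet $[-1/A,1/A]$. The integers $M_{Y_n}([-1/A,1/A])$ tend to zero, so $Y_n$ does not meet this interval either when $n$ is large. We cut the line into three parts.
\begin{itemize}
\item On $K_A:=\{1/A\leq|x|\leq A\}$, the functions $u_n$ and $v_n$ are uniformly bounded. As zero is not an atom of $m+M_Y$, they converge to $u$ and $v$ outside the countable set of atoms of this measure. They therefore converge in $L^1(K_A)$.
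\item For $|x|<1/A$ and large $n$, we have $v_n=0$ and $|u_n|=|x|w_n\leq w_n/A$.
\item For $|x|>A$, we have $|u_n|+v_n\leq2(|u_n|+w_n)$ by \eqref{compare}.
\end{itemize}
Since $\varphi$ is nondecreasing, it follows that
$$\limsup_{n\to\infty}\big(\|u_n-u\|+\|v_n-v\|\big)\leq\frac{L}{A\varphi(0)}+\frac{2L}{\varphi(A)}+\int_{\R\setminus K_A}(|u|+v)\,dx.$$
The right-hand side tends to zero as $A\to\infty$.
\end{proof}

It remains to bring in the randomness.

\begin{proof}[Proof of Theorem \ref{main}]
The pair $(X,M_0)$ is almost surely admissible by (ii). So is each pair $(X_n,M_{0,n})$, by (iii), (iv$'$) and the bound $\varphi\geq\varphi(0)>0$. Proposition \ref{existence} then gives the existence of $f_n=F_{X_n,M_{0,n}}$ and $f=F_{X,M_0}$, and describes their zeros. As limits of the truncated products, they are measurable functions of $M_{X_n}$ and $M_X$.

The assumptions and the remaining conclusion involve only the individual laws of the point processes. By (i) and Skorokhod's theorem, we may thus assume that $M_{X_n}\to M_X$ vaguely, almost surely. Let $L_n$ be the sum of the two integrals in (iii), so that $(L_n)_{n\in\N}$ is tight, and let $d$ be a metric for the topology of $\mathcal{C}(\C,\C)$. Fix $L>0$. For almost every outcome, either the set $\{n:L_n\leq L\}$ is finite, or Proposition \ref{continuity} applies along it. In both cases,
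$$d(f_n,f)\,\mathbf{1}_{L_n\leq L}\underset{n\to\infty}{\longrightarrow}0.$$
Consequently, for every $\varepsilon>0$,
$$\limsup_{n\to\infty}\mathbb{P}\big(d(f_n,f)>\varepsilon\big)\leq\sup_{n\in\N}\mathbb{P}(L_n>L).$$
Letting $L\to\infty$, we see that $f_n\to f$ in probability under this coupling, and hence in law.
\end{proof}

\section{Examples}\label{examples}

For the applications of Theorem \ref{main} to random matrices and to the zeta function, we refer to \cite{NN22}. The two deterministic examples below concern its assumptions. In both of them,
$$X_n=\{n+j/n:\ 0\leq j<n\},\qquad M_{0,n}=n\,\delta_{b_n},\qquad X=\emptyset,\qquad M_0=0,$$
with $b_n\geq n+1$. Then (i), (ii) and (iv$'$) hold, $f=1$, and uniformly on compact sets,
$$e^{-ns/b_n}f_n(s)=\prod_{\rho\in X_n}\left(1-\frac s\rho\right)\underset{n\to\infty}{\longrightarrow}e^{-s}.$$
The difference $M_{X_n}(x)-M_{0,n}(x)$ lies between $0$ and $n$, vanishes outside $[n,b_n)$, and equals $n$ at $x=n+1-1/n$.

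\subsection{Convergence without the uniform bound}
Take $b_n=n+1$. For $\varphi(x)=1+\sqrt x$, both integrals in (iii) are $\mathcal{O}(n^{-1/2})$. Remark \ref{weaker} applies, and indeed $f_n\to1$. However, for any $\varphi$ allowed in the theorem, the supremum in (iv) is at least $n\varphi(n)/(n+1)$, which tends to infinity. This example is therefore not covered by the original statement.

\subsection{The role of the weight}
Take $b_n=2n$. If $\varphi$ is replaced by the constant $1$, the three quantities in (iii) and (iv) are at most $1/(8n)$, $1/2$ and $1$ respectively. Yet $f_n(s)\to e^{-s/2}$, which is not $f$. Here the functions $u_n$ are bounded in $L^1$, but their integral, which tends to $-1/2$, escapes to infinity. The growth of $\varphi$ is what excludes this in Proposition \ref{continuity}.

\begin{thebibliography}{99}

\bibitem{AW15} M. Aizenman and S. Warzel, On the ubiquity of the Cauchy distribution in spectral problems, \emph{Probab. Theory Related Fields} 163 (2015), 61--87.

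\bibitem{A22} T. Assiotis, Random entire functions from random polynomials with real zeros, arXiv:2202.03362 (2022).

\bibitem{CHNNR19} R. Chhaibi, E. Hovhannisyan, J. Najnudel, A. Nikeghbali and B. Rodgers, The limiting characteristic polynomial of classical random matrix ensembles, \emph{Ann. Henri Poincar\'e} 20 (2019), 1093--1119.

\bibitem{CNN17} R. Chhaibi, J. Najnudel and A. Nikeghbali, The circular unitary ensemble and the Riemann zeta function: the microscopic landscape and a new approach to ratios, \emph{Invent. Math.} 207 (2017), 23--113.

\bibitem{K02} O. Kallenberg, \emph{Foundations of Modern Probability}, second edition, Springer, 2002.

\bibitem{KS00} J. P. Keating and N. C. Snaith, Random matrix theory and $\zeta(1/2+it)$, \emph{Comm. Math. Phys.} 214 (2000), 57--89.

\bibitem{LP20} G. Lambert and E. Paquette, Strong approximation of Gaussian $\beta$-ensemble characteristic polynomials: the edge regime and the stochastic Airy function, preprint (2020).

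\bibitem{L80} B. Ya. Levin, \emph{Distribution of Zeros of Entire Functions}, revised edition, American Mathematical Society, 1980.

\bibitem{M73} H. L. Montgomery, The pair correlation of zeros of the zeta function, \emph{Proc. Sympos. Pure Math.} 24 (1973), 181--193.

\bibitem{NN22} J. Najnudel and A. Nikeghbali, Convergence of random holomorphic functions with real zeros and extensions of the stochastic zeta function, arXiv:2202.04284 (2022).

\bibitem{NN26} J. Najnudel and A. Nikeghbali, Cauchy laws for zeta logarithmic derivatives and stationary Stieltjes transforms, arXiv:2609.15862 (2026).

\bibitem{R68} R. Redheffer, Functions with real poles and zeros, \emph{Pacific J. Math.} 24 (1968), no. 2.

\bibitem{S18} S. Sodin, On the critical points of random matrix characteristic polynomials and of the Riemann $\xi$-function, \emph{Q. J. Math.} 69 (2018), 183--210.

\bibitem{T39} E. C. Titchmarsh, \emph{The Theory of Functions}, second edition, Oxford University Press, 1939.

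\bibitem{VV22} B. Valk\'o and B. Vir\'ag, The many faces of the stochastic zeta function, \emph{Geom. Funct. Anal.} 32 (2022), 1160--1231.

\end{thebibliography}

\end{document}
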